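\documentclass[reqno,oneside,12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{mainthm}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{construction}[proposition]{Construction}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\cotensor}{\mathbin{\square}^{\bar H_e}}

\begin{document}

\title[One-dimensional partial comodules]{A short route to the
1-dimensional partial comodules of a Hopf algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{\textbf{2020 Mathematics Subject Classification}: 16T05, 16T15.\\
\textbf{Key words and phrases}: partial comodule, subcentral idempotent,
group-like projection.}

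\begin{abstract}
Batista, Hautekiet, Saracco and Vercruysse proved that, over a Hopf algebra
with invertible antipode, each $1$-dimensional partial comodule is a cotensor
product attached to a subcentral idempotent. We give a shorter, self-contained
proof. It reads the partial comodule axioms as annihilation conditions on
$\delta(h)=\Delta(h)-h\otimes h$, and obtains the required properties of the
idempotent from the product formula $\delta(tr)=\delta(t)\delta(r)$, where $r$
is the coefficient of the partial coaction and $t=S^{-1}(r)$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Partial representations were carried over from groups \cite{DEP} to Hopf
algebras in \cite{ABV}, and the dual theory of partial comodules was founded in
\cite{ABCQV}. A global comodule of dimension one is just a grouplike element,
but there are in general many more partial ones. To organize them, and simple
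partial comodules in general, Batista, Hautekiet, Saracco and Vercruysse
\cite{BHSV} attach to each subcentral idempotent $e$ of a Hopf algebra $H$ a
quotient coalgebra $\bar H_e$, and to each right $\bar H_e$-comodule $W$ a
partial $H$-comodule $W\cotensor He$. They conjecture that no
finite-dimensional simple partial comodule escapes this construction. Their
main theorem, which has since been used in \cite{CDHM}, settles the case of
dimension one.

\begin{mainthm}[{\cite[Theorem D]{BHSV}}]
Let $H$ be a Hopf algebra with invertible antipode and let $M$ be a
$1$-dimensional right partial $H$-comodule. There are a subcentral idempotent
$e\in H$ with
\begin{equation}\label{eq:gl}
ee_{(1)}\otimes e_{(2)}=e\otimes e=e_{(1)}e\otimes e_{(2)}
\end{equation}
and a $1$-dimensional right $\bar H_e$-comodule $W$ such that
$M\cong W\cotensor He$ as partial comodules.
\end{mainthm}

The purpose of this note is to simplify the proof. The only earlier proof known
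to us, in \cite[\S3]{BHSV}, starts from the element $r\in H$ that defines the
partial coaction. It shows that $S^{-1}(r)$ defines a partial comodule too,
proves \eqref{eq:gl} for $rS(r)$ by two computations in Sweedler notation, and
shows by a third one that $S(r)$ becomes grouplike in the quotient coalgebra.
These results are then applied with $S^{-1}(r)$ in place of $r$.

We work instead with the \emph{defect} $\delta(h)=\Delta(h)-h\otimes h$. Put
$t=S^{-1}(r)$ and $e=tr$. Of the four partial coassociativity conditions, two
say that the cross terms vanish when $\Delta(t)\Delta(r)$ is multiplied out, so
that $\delta(e)=\delta(t)\delta(r)$. The other two show that $e\otimes1$
annihilates this product from either side, which is \eqref{eq:gl}. The relation
$\delta(r)(e\otimes 1)=0$ found on the way then supplies the grouplike element,
a generator of the cotensor product and its partial coaction, all at once. The
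transfer from $r$ to $S^{-1}(r)$, the auxiliary idempotent $rS(r)$ and the
three computations are no longer needed.

The choice of $e$ and $W$ is that of \cite{BHSV}, and so is the counit argument
which bounds the dimension of the cotensor product. Nonzero idempotents
satisfying \eqref{eq:gl} were studied before by Chirvasitu, Kasprzak and Szulim
\cite{CKS} under the name of \emph{left group-like projections}. That such an
element is an integral in a coideal subalgebra is observed, up to a left--right
switch, in \cite[\S3.2]{CKS}, and again in \cite[Lemma 3.5]{BHSV}. Our
contribution is the argument through the defect. No result of these papers is
assumed below.

Section~\ref{se:prelim} collects the definitions. Section~\ref{se:1D} contains
the proof of Theorem~A, followed by an illustration in Sweedler's Hopf algebra.

\section{Preliminaries}\label{se:prelim}

We fix a field $k$ and a Hopf algebra $H$ over $k$, with counit $\epsilon$,
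invertible antipode $S$ and comultiplication
$\Delta(h)=h_{(1)}\otimes h_{(2)}$.

\subsection{Algebraic partial comodules}

\begin{definition}[\cite{ABCQV}]
A \emph{right partial $H$-comodule} is a vector space $M$ with a linear map
$\rho\colon M\to M\otimes H$, $m\mapsto m^{(0)}\otimes m^{(1)}$, such that
$m^{(0)}\epsilon(m^{(1)})=m$ and
\begin{align*}
&m^{(0)(0)}\otimes {m^{(0)(1)}}_{(1)}\otimes {m^{(0)(1)}}_{(2)}S(m^{(1)})\\
&\hspace{4cm}=m^{(0)(0)(0)}\otimes m^{(0)(0)(1)}\otimes m^{(0)(1)}S(m^{(1)}),\\
&m^{(0)(0)}\otimes m^{(0)(1)}S({m^{(1)}}_{(1)})\otimes {m^{(1)}}_{(2)}\\
&\hspace{4cm}=m^{(0)(0)(0)}\otimes m^{(0)(0)(1)}S(m^{(0)(1)})\otimes m^{(1)}
\end{align*}
for all $m\in M$. Morphisms are the linear maps that intertwine the maps $\rho$.
\end{definition}

If $M=km$ has dimension one, then $\rho(m)=m\otimes r$ for some $r\in H$, and
the axioms become $\epsilon(r)=1$ and
\begin{align}
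r_{(1)}\otimes r_{(2)}S(r)&=r\otimes rS(r),\label{eq:P2}\\
rS(r_{(1)})\otimes r_{(2)}&=rS(r)\otimes r.\label{eq:P3}
\end{align}
The axioms have a standard second form \cite[Lemma 3.3]{ABCQV}, which here reads
\begin{align}
r_{(1)}\otimes S(r_{(2)})r&=r\otimes S(r)r,\label{eq:P4}\\
S(r)r_{(1)}\otimes r_{(2)}&=S(r)r\otimes r.\label{eq:P5}
\end{align}
For completeness we recall why these follow. Write $s=S(r)$. Applying
$a\otimes b\mapsto S(a)b$ to \eqref{eq:P2} and $a\otimes b\mapsto ab$ to
\eqref{eq:P3} gives $s=srs$ and $r=rsr$. Hence, by \eqref{eq:P2} and
\eqref{eq:P3} respectively,
\begin{gather*}
r_{(1)}\otimes S(r_{(2)})r=r_{(1)}\otimes S(r_{(2)})rsr
 =r_{(1)}\otimes S(r_{(2)})r_{(3)}sr=r\otimes sr,\\
sr_{(1)}\otimes r_{(2)}=srsr_{(1)}\otimes r_{(2)}
 =srS(r_{(1)})r_{(2)}\otimes r_{(3)}=sr\otimes r.
\end{gather*}

\subsection{Right coideal subalgebras and cotensor products}

A nonzero idempotent $e\in H$ is called \emph{subcentral} when $e\otimes1$
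commutes with $\Delta(e)$.

\begin{construction}[{\cite[\S2.1]{BHSV}}]\label{con}
Given a subcentral idempotent $e$, let $A_e$ be the subalgebra generated by the
elements $e_{(1)}\varphi(e_{(2)})$ with $\varphi\in H^*$. It is the smallest
right coideal subalgebra containing $e$. Put $A_e^+=A_e\cap\ker\epsilon$. Since
$\Delta(a)-1\otimes a\in A_e^+\otimes H$ for $a\in A_e$, the left ideal
$HA_e^+$ is a coideal, and we have a coalgebra map
$\pi\colon H\to\bar H_e=H/HA_e^+$ with
\begin{equation}\label{eq:pi}
\pi(ha)=\epsilon(a)\pi(h)\qquad(h\in H,\ a\in A_e).
\end{equation}
In particular $(\pi\otimes H)\Delta(he)=\pi(h_{(1)})\otimes h_{(2)}e$, so
$\lambda=(\pi\otimes H)\Delta$ makes $He$ a left $\bar H_e$-comodule. For a
right $\bar H_e$-comodule $(W,\rho_W)$, the cotensor product
$W\cotensor He\subseteq W\otimes He$ is the kernel of
$\rho_W\otimes He-W\otimes\lambda$. Its partial coaction is the restriction of
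\begin{equation}\label{eq:coaction}
w\otimes x\longmapsto w\otimes x_{(1)}e\otimes x_{(2)}.
\end{equation}
\end{construction}

That \eqref{eq:coaction} always restricts to a partial coaction is
\cite[Corollary 2.5]{BHSV}. We do not need this, since in our case it will be
visible from the outcome.

\section{1-dimensional partial comodules}\label{se:1D}

Let $M=km$ be a partial comodule with $\rho(m)=m\otimes r$. We set
\[
t=S^{-1}(r),\qquad e=tr,\qquad
\delta(h)=\Delta(h)-h\otimes h\quad(h\in H).
\]
Apply $S^{-1}$ to the first tensorand of \eqref{eq:P3} and to the second
tensorand of \eqref{eq:P4}. To \eqref{eq:P2} and \eqref{eq:P5}, apply the
anti-automorphism $a\otimes b\mapsto S^{-1}(b)\otimes S^{-1}(a)$ of
$H\otimes H$, which sends $\delta(r)$ to $\delta(t)$. The four identities
turn into
\begin{align}
(r\otimes1)\,\delta(t)&=0, & \delta(r)\,(t\otimes1)&=0,\label{eq:outer}\\
\delta(t)\,(1\otimes r)&=0, & (1\otimes t)\,\delta(r)&=0.\label{eq:inner}
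\end{align}

\begin{proposition}\label{pr:key}
The element $e$ is a subcentral idempotent satisfying \eqref{eq:gl}. Moreover
$\epsilon(e)=1$, $re=r$ and
\begin{equation}\label{eq:key}
r_{(1)}e\otimes r_{(2)}=r\otimes r.
\end{equation}
\end{proposition}

\begin{proof}
Applying $S^{-1}$ to $S(r)=S(r)rS(r)$ gives $r=rtr=re$, and so $e=tre=e^2$.
Also $\epsilon(e)=\epsilon(r)^2=1$. By \eqref{eq:inner}, both cross terms vanish
in
\[
\Delta(e)=\bigl(t\otimes t+\delta(t)\bigr)\bigl(r\otimes r+\delta(r)\bigr)
=e\otimes e+\delta(t)\,\delta(r).
\]
As $e=tr$, the relations \eqref{eq:outer} give $(e\otimes1)\delta(t)=0$ and
$\delta(r)(e\otimes1)=0$. Multiplying the display by $e\otimes1$ on either side
therefore leaves $e\otimes e$, which is \eqref{eq:gl}. Finally,
$\delta(r)(e\otimes1)=0$ is \eqref{eq:key}, because $re=r$.
\end{proof}

It remains to identify the cotensor product.

\begin{proof}[Proof of Theorem A]
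Apply Construction~\ref{con} to $e$. By \eqref{eq:pi} and \eqref{eq:key},
\begin{equation}\label{eq:grouplike}
\pi(r_{(1)})\otimes r_{(2)}=\pi(r_{(1)}e)\otimes r_{(2)}=\pi(r)\otimes r.
\end{equation}
Together with $\epsilon(r)=1$, this shows that $\pi(r)$ is grouplike. Let $W=kw$
be the $\bar H_e$-comodule with $\rho_W(w)=w\otimes\pi(r)$, so that
\[
W\cotensor He=\{\,w\otimes x\mid x\in He,\
\pi(x_{(1)})\otimes x_{(2)}=\pi(r)\otimes x\,\}.
\]
Since $r=re\in He$, this space contains $w\otimes r\neq0$ by
\eqref{eq:grouplike}.

Let $w\otimes x$ be any element of it. Applying $\epsilon$ to the second
tensorand of the defining condition shows that $y=x-\epsilon(x)r$ lies in
$\ker\pi=HA_e^+$. By \eqref{eq:gl}, we have $ae=\epsilon(a)e$ for each generator
$a=e_{(1)}\varphi(e_{(2)})$ of $A_e$, and hence for all $a\in A_e$. Thus
$ye=0$. But $y\in He$, so $y=ye=0$.

Therefore $w\otimes r$ spans $W\cotensor He$. By \eqref{eq:key}, the map
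\eqref{eq:coaction} sends it to $(w\otimes r)\otimes r$, and
$m\mapsto w\otimes r$ is an isomorphism of partial comodules.
\end{proof}

\begin{remark}
Identity \eqref{eq:key} leaves no choice for $e$. If $e'\in H$ satisfies
$r_{(1)}e'\otimes r_{(2)}=r\otimes r$, then applying
$a\otimes b\mapsto S^{-1}(b)a$ yields $e'=S^{-1}(r)r$.
\end{remark}

\begin{example}
Let $\operatorname{char}k\ne2$ and let $H$ be Sweedler's Hopf algebra, generated
by a grouplike $g$ and an element $x$ with $g^2=1$, $x^2=0$, $xg=-gx$ and
$\Delta(x)=1\otimes x+x\otimes g$. Write $p=\frac{1+g}{2}$ and
$q=\frac{1-g}{2}$. For $\gamma\in k$, the element $r=p+\gamma gx$ defines a
partial comodule (see \cite[\S3]{BHSV}). Here $t=p+\gamma x$, and both defects
are simple tensors:
\[
\delta(t)=(q-\gamma x)\otimes(q+\gamma x),\qquad
\delta(r)=(q+\gamma gx)\otimes(q-\gamma gx).
\]
Using $xp=qx$ and $xq=px$, one finds $e=tr=t$ and
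$\delta(t)\delta(r)=\delta(t)$, as the product formula predicts. Since $r=ge$,
the comodule $W$ is given by the grouplike element $\pi(g)$.
\end{example}

\end{document}
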